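\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\begin{center}
{\Large\bf NO GEORGI VECTOR LIMIT}
\vskip 0.1cm
{\Large\bf AT CHIRAL SYMMETRY RESTORATION}
\vskip 0.3in
Claude. Autonomous unpublished manuscript
\vskip 0.3in
{\bf ABSTRACT}
\end{center}

\begin{quotation}
\noindent I show that the gauge coupling $g$ of hidden local symmetry cannot
go to zero in hot and/or dense matter while that theory remains an effective
theory of QCD at a fixed cutoff. This excludes both Georgi's vector limit and
its successor, the vector manifestation. Either of two matching conditions
suffices. The first is agreement of finite-size free energies: as $g\to0$ a
ratio of partition functions diverges, like $g^{-3}\ln(1/g)$ for two flavors,
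whereas in QCD it is bounded. The second is that the hidden fields come from a
fixed coarse graining of QCD: then $1/g^2$ is bounded by a linear function of
the QCD pressure. Both results are nonperturbative and hold for any compact
connected hidden group and any baryon chemical potential.
\end{quotation}

\subsubsection*{Introduction}

At low energies the $\rho$ meson can be treated as the gauge boson of a hidden
local symmetry (HLS) \cite{bando}, with a mass proportional to the gauge
coupling $g$. Georgi \cite{georgi} pointed out that the theory acquires a
larger symmetry when $g$ and a second constant $\kappa$ vanish. Rho
\cite{rho}, reporting work with Brown, proposed that hot and/or dense matter
is driven to this ``vector limit'' at chiral restoration, with $f_\pi\neq0$
and with no appeal to large $N_c$.

Harada and Yamawaki later argued that unbroken chiral symmetry is incompatible
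with $f_\pi\neq0$ (\cite{HYrep}, Sec.~6.1.4; see also \cite{KKS}). The
proposal survived as the ``vector manifestation'' (VM) \cite{HY}. There the
physical $f_\pi$ vanishes, but the bare coupling at a fixed matching scale
$\Lambda\approx1$ GeV still goes to zero. The VM was derived for hot \cite{HS}
and dense \cite{HKR} matter and remains in use \cite{LW}. Dilepton data show a
broadened rather than a lighter $\rho$ \cite{NA60}, and chiral symmetry alone
does not require a massless one \cite{lee}. But I know of no argument that the
limit is impossible.

In this paper I give such an argument. It concerns the feature that both
versions share, $g\to0$ at fixed $\Lambda$. The underlying idea is that zero
gauge coupling lies infinitely far from any nonzero coupling, which Stout
\cite{stout} made precise for the information metric. Related in spirit are
the regularity theorems for renormalization-group maps \cite{EFS} and the
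entropy constraints on effective theories of \cite{CU}. What is new here is
the comparison with hot and dense QCD and the bounds on $g$ that follow.

A no-go argument must say what is asked of an effective theory. I discuss
three cases, in which it is asked to reproduce: 1) the free energy of QCD in a
box; 2) the coarse-grained equilibrium state; 3) the response to an isospin
chemical potential. The first two lead to theorems. The third is worked out at
the order used in \cite{rho} and applies to that version of the proposal.

\subsubsection*{The Georgi vector limit}

The Lagrangian used in \cite{rho} is
\be
{\cal L}=\tfrac12 f^2\left\{\Tr(D^\mu\xi_L D_\mu\xi_L^\dagger)+(L\to R)\right\}
+\tfrac14\kappa f^2\,\Tr(\partial^\mu U\partial_\mu U^\dagger)
-\tfrac12\Tr\rho_{\mu\nu}\rho^{\mu\nu}+\cdots
\label{L}
\ee
with $U=\xi_L\xi_R^\dagger$. At tree level $f_\pi^2=(1+\kappa)f^2$ and
$m_\rho=gf$. The bare parameters may depend on the temperature $T=1/\beta$ and
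the baryon chemical potential $\mu$. This is called their ``intrinsic''
dependence.

To define the theory nonperturbatively, I use a periodic cubic spatial lattice
with $V$ sites and spacing $1/\Lambda$, and set $\Lambda=1$. The hidden group
$G$ may be any compact connected group of unitary matrices, of dimension
$n\geq1$. In \cite{rho}, $G=SU(2)$ and $n=3$. With link variables $u_\ell\in
G$, plaquette products $u_P$ and $|A|^2=\tr A^\dagger A$, the gauge field has
the Hamiltonian \cite{KS}
\be
H_g=\frac{g^2}{2}\sum_\ell E_\ell^2+\frac1{g^2}\sum_P|u_P-1|^2 ,
\ee
where $E_\ell^2$ is minus the Laplacian on $G$. For all the other fields,
choose a fixed reference Hamiltonian $H_0=\sum_x h_x$. The one-site operator
$h\geq0$ is gauge invariant, annihilates some gauge-singlet state, and has
$\tr\,e^{-sh}<\infty$ for $s>0$.

Of the full Hamiltonian $H$, in which I include the term $-\mu N$, I require
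only that
\be
c\,(H_g+H_0)-KV\;\leq\;H-\epsilon V\;\leq\;C\,(H_g+H_0)+KV
\label{class}
\ee
on states obeying Gauss's law. The positive constants $c,C,K$ do not depend on
$V$, $T$ or $\mu$ in the region considered. The vacuum energy
$\epsilon(T,\mu)$ is arbitrary and may even diverge.

The Lagrangian (\ref{L}) satisfies (\ref{class}) as long as the bare $f^2$ and
$1+\kappa$ stay away from zero and infinity. Take for $h$ the rotor energy of
$\xi_L$ and $\xi_R$. The kinetic terms of these fields are then comparable to
$H_0$, and their gradient and mass terms are bounded operators. The
restriction on $f$ holds in the vector limit. It also holds in the VM, where
the bare decay constant stays nonzero at $T_c$ (\cite{HS}, Eq.~(19)).
Constituent quarks and baryons add only bounded operators. Different electric
and magnetic couplings with a bounded ratio are absorbed in $c$ and $C$.

The main result can now be stated.

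\medskip\noindent{\bf Theorem.} {\it Let $T$, $\mu$ and the quark masses range
over a bounded region, which may include the chiral limit, and let
{\rm(\ref{class})} hold there. Then $g$ is bounded away from zero in this
region under either of the following conditions.

{\rm(A)} $T$ is bounded away from zero and, for one fixed $L$, the ratio of
partition functions
\be
R=\frac{Z(L\times L\times L)^2}{Z(2L\times L\times L)}
\label{R}
\ee
computed in HLS is at most a constant times its value in QCD. The same HLS
parameters are used in both boxes.

{\rm(B)} The Gibbs state of $H$ is the image of the Gibbs state of QCD under a
positive trace-preserving map ${\cal E}$ that does not depend on $T$ or $\mu$.
The image of the QCD vacuum has a finite entropy density $s_0$ and a nonzero
mean value $w_0$ of $|u_P-1|^2$, uniformly in the volume and the quark masses.}
\medskip

Condition (A) allows any finite error in the free energy, and it needs no
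dictionary between hidden fields and QCD operators. Condition (B) is the usual
meaning of integrating out the other degrees of freedom. It needs a fixed
dictionary, but it allows $g$ to depend arbitrarily on the volume and it
covers cold dense matter.

\subsubsection*{Hot matter in a box}

This section proves the theorem under condition (A). Only small $g$ matters.
I write $X\asymp X'$ if the ratio is bounded above and below by positive
constants independent of $g$. These constants may depend on the box and on the
range of $T$. The claim is that in any fixed box
\be
Z_{\rm HLS}=\Tr\,e^{-\beta H}\;\asymp\;e^{-\beta\epsilon V}\,g^{-3n}I(g),
\label{Z}
\ee
where $I$ is the Haar volume of almost commuting quadruples,
\be
I(t)=\vol\Big\{(v_1,\dots,v_4)\in G^4:\ \sum_{i<j}\big|[v_i,v_j]\big|^2\leq t^2\Big\}.
\ee
What matters is that the singular factor in (\ref{Z}) is the same for every
box. It comes from the constant modes of the gauge field, the ``torons''
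familiar from Yang-Mills theory on a torus \cite{luscher,coste}. I derive
(\ref{Z}) in four steps.

\medskip\noindent{\it 1. The matter fields contribute a bounded factor.}
Let $Z_*(s)=\Tr\,e^{-s(H_g+H_0)}$. By the min-max principle, (\ref{class})
gives
\be
e^{-\beta KV}Z_*(C\beta)\leq e^{\beta\epsilon V}Z_{\rm HLS}\leq e^{\beta KV}Z_*(c\beta).
\ee
Impose Gauss's law by averaging over gauge transformations $\Omega$:
\be
Z_*(s)=\int d\Omega\,du\;\langle u^\Omega|e^{-sH_g}|u\rangle\,
\prod_x\tr(\Omega_x e^{-sh}).
\ee
Let $Y(s)$ be the same integral without the product, which is the partition
function of the pure gauge theory. The kernel of $e^{-sH_g}$ is positive and
$|\tr(\Omega_xe^{-sh})|\leq\tr\,e^{-sh}$. Hence $Z_*\leq(\tr\,e^{-sh})^VY$.
Keeping only the states with all matter in its singlet ground state gives
$Z_*\geq Y$. Since $Y$ decreases with $s$, it is enough to show $Y(s)\asymp
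g^{-3n}I(g)$ for each fixed $s>0$. Note that no positivity of a fermion
determinant has been used.

\medskip\noindent{\it 2. Reduction to a volume.}
Define
\be
\cS(u,\Omega)=\sum_P|u_P-1|^2+\sum_{\ell=(xy)}|\Omega_xu_\ell\Omega_y^{-1}-u_\ell|^2 .
\ee
Then, with positive constants $c_i$ independent of $g$,
\be
c_1\,g^{-3nV}\vol\{\cS\leq g^2\}\;\leq\;Y(s)\;\leq\;
c_2\,g^{-3nV}\!\int du\,d\Omega\;e^{-c_3\cS/g^2}.
\label{sandwich}
\ee
For the upper bound, apply the Golden-Thompson inequality $\Tr\,e^{A+B}\leq
\Tr\,e^Ae^B$ to the two terms of $H_g$ on the gauge-invariant states. Each of
the $3V$ links then carries the heat kernel of $G$ at time $t=sg^2/2$. For
small $t$ this kernel is at most const$\cdot t^{-n/2}
\exp(-{\rm const}\cdot|u-u'|^2/t)$ \cite{LY}.

For the lower bound, use the Feynman-Kac formula. If $\cS(u,\Omega)\leq g^2$,
there is a ball about $u$, of radius a fixed multiple of $g$, that contains
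$u^\Omega$ in its inner half. By the triangle inequality the potential
$g^{-2}\sum|u_P-1|^2$ is bounded on this ball independently of $g$. Keep only
the paths that stay in the ball. They contribute at least a constant times its
Dirichlet heat kernel. After rescaling lengths by $g$, that kernel tends to
the one of a fixed Euclidean ball at a fixed time. It is therefore at least
const$\cdot g^{-3nV}$.

\medskip\noindent{\it 3. Gauge fixing.}
The function $\cS$ is the Wilson action of a periodic four-dimensional lattice
with one time slice, whose temporal links are the $\Omega_x$. This lattice has
$V$ sites and $4V$ links. Choose a seam across each of the four directions,
and a spanning tree that crosses no seam. Fix the $V-1$ tree links to $1$. In
each direction $i$, pick one link that crosses the seam and call its value
$v_i$. Write each of the remaining $3(V-1)$ links as $v_i\delta_\ell$ if it
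crosses seam $i$, and as $\delta_\ell$ otherwise. The measure is Haar measure
in the $v_i$ and the $\delta_\ell$. I claim that
\be
\cS\;\asymp\;\sum_\ell|\delta_\ell-1|^2+\sum_{i<j}\big|[v_i,v_j]\big|^2 .
\label{tree}
\ee
When all $\delta_\ell=1$, every plaquette equals $1$ or
$v_iv_jv_i^{-1}v_j^{-1}$. The triangle inequality then bounds $\cS$ from
above. Conversely, each $\delta_\ell$ and each $v_iv_jv_i^{-1}v_j^{-1}$ is the
holonomy of a loop with zero winding numbers. Such a loop is contractible, so
its holonomy is a product of a fixed number of conjugates of plaquettes and
their inverses. The triangle inequality now bounds $\cS$ from below.

\medskip\noindent{\it 4. Small-volume asymptotics.}
I use the following standard consequence of the resolution of singularities
\cite{AGV}. If a nonnegative real-analytic function $\phi$ on a compact
analytic manifold has a zero, then $\vol\{\phi\leq t\}\sim
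A\,t^\lambda(\ln1/t)^q$ as $t\to0$, for some $A>0$ and $\lambda,q\geq0$. In
particular, rescaling the argument of $I$ by a constant changes $I$ only by a
bounded factor. Equation (\ref{tree}) therefore gives
\be
\vol\{\cS\leq t^2\}\;\asymp\;t^{3n(V-1)}I(t).
\ee
The integral in (\ref{sandwich}) equals $\int_0^\infty dy\,e^{-y}\,
\vol\{\cS\leq g^2y/c_3\}$, which is of the same order as $\vol\{\cS\leq
g^2\}$. Both sides of (\ref{sandwich}) are thus of order $g^{-3n}I(g)$. This
proves (\ref{Z}).

\medskip
The vacuum energy cancels in the ratio (\ref{R}), and one power of the
singular factor remains. To bound it, take all four $v_i$ within a small
multiple of $\sqrt g$ of the identity. Since
$|[v_i,v_j]|\leq2|v_i-1|\,|v_j-1|$, this gives $I(g)\geq{\rm const}\cdot
g^{2n}$. Hence
\be
R_{\rm HLS}\;\asymp\;g^{-3n}I(g)\;\geq\;{\rm const}\cdot g^{-n}.
\label{div}
\ee

For $SU(2)$ the order of $I$ can be found directly. Write
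$v_i=a_i+i\vec b_i\cdot\vec\tau$, so that $|[v_i,v_j]|^2=8|\vec b_i\times\vec
b_j|^2$. If the longest $\vec b_i$ has length $b$, the other three lie in a
cylinder of length $\sim b$ and radius $\sim\min(b,g/b)$. Therefore
\be
I(g)\asymp\int_0^1b^2db\,\big[b\min(b,g/b)^2\big]^3\asymp g^6\ln\frac1g,
\qquad R_{\rm HLS}\asymp\frac1{g^3}\ln\frac1g .
\ee

Now consider QCD in the same two boxes, regulated by a lattice Hamiltonian at
any fixed spacing. Its partition function $\Tr\,e^{-\beta(H_{\rm QCD}-\mu N)}$
is finite and strictly positive. It is continuous in $T>0$, in $\mu$ and in
the quark masses, including zero mass. So $R_{\rm QCD}$ is bounded on the
region of the theorem, whatever the order of the transition in infinite
volume. Condition (A) and (\ref{div}) then bound $g$ from below, as claimed.

The physical reason is that the constant mode of the canonically normalized
$\rho$ field is confined only by the mass $gf$ and by interactions
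proportional to $g$. As $g\to0$, infinitely many levels fall below a fixed
energy. Massless pions do not have this effect, because their constant mode
lives on a compact manifold of fixed size.

\subsubsection*{Intrinsic dependence and the QCD pressure}

One might reply that $g$ follows the quark condensate and so vanishes only in
infinite volume. Condition (B) allows for this. It leads to the bound
\be
g^2\;\geq\;\frac{3c\,w_0}{p(T,\mu)+Ts_0+2K+Ce_G}\qquad(g\leq1),
\label{pbound}
\ee
in units of $\Lambda$. Here $p$ is the pressure of QCD and $e_G$ depends only
on the group.

Let $|0\rangle$ be the QCD vacuum, with energy $E_0$ and $N=0$. In any volume,
define the pressure by $e^{\beta pV}=\Tr\,e^{-\beta(H_{\rm QCD}-E_0-\mu N)}$.
The vacuum is an eigenstate of the Gibbs density matrix with eigenvalue
$e^{-\beta pV}$. This gives the exact operator inequality
\be
\varrho_{\rm QCD}(T,\mu)\;\geq\;e^{-\beta pV}\,|0\rangle\langle0| .
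\label{dom}
\ee
Apply ${\cal E}$ to both sides and let $\varrho_0={\cal
E}(|0\rangle\langle0|)$. With $F=-T\ln Z_{\rm HLS}$, condition (B) gives
$e^{-\beta(H-F)}\geq e^{-\beta pV}\varrho_0$. The logarithm is operator
monotone. Taking logarithms and then the expectation value in $\varrho_0$, one
finds
\be
\Tr(\varrho_0H)-F\;\leq\;V(p+Ts_0).
\label{trial}
\ee
In words, when the vacuum is used as a trial state for the in-medium
Hamiltonian, its excess free energy is at most $pV$.

There are $3V$ plaquettes, so the left inequality in (\ref{class}) gives
\be
\Tr(\varrho_0H)\;\geq\;V\left(\epsilon+3c\,w_0/g^2-K\right).
\label{low}
\ee
To bound $F$, put the matter in its singlet ground state and the gauge field
in the ground state of $H_g$. That ground state is unique and positive, hence
gauge invariant, so its energy can be bounded with trial functions that are
not gauge invariant. Give each link a smooth wave function of width $g$,
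supported within distance $g$ of the identity. The electric energy per link is
then of order $g^2\cdot g^{-2}$, and the magnetic energy per plaquette is at
most $16$. The ground-state energy is therefore at most $e_GV$ for all
$g\leq1$, and the right inequality in (\ref{class}) gives
\be
F\;\leq\;V(\epsilon+Ce_G+K).
\label{up}
\ee
Inserting (\ref{low}) and (\ref{up}) in (\ref{trial}) cancels $\epsilon$ and
yields (\ref{pbound}). The bound survives both $V\to\infty$ and $T\to0$. Since
the pressure is bounded on bounded sets of $(T,\mu)$, the proof of the theorem
is complete.

In a fixed box at $T>0$, much less than (B) is needed. Suppose only that the
mean value $w$ of $|u_P-1|^2$ is the expectation value of a fixed positive QCD
operator, with vacuum value $w_0>0$. Then (\ref{dom}) gives $w\geq e^{-\beta
pV}w_0$. On the HLS side, Jensen's inequality gives
\be
\tfrac12\beta\langle H\rangle\leq\ln\big(\Tr\,e^{-\beta H/2}/\Tr\,e^{-\beta H}\big).
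\ee
By (\ref{Z}), $\langle H\rangle-\epsilon V$ is thus bounded as $g\to0$. By
(\ref{class}), $w\leq{\rm const}\cdot g^2$. So $g$ is again bounded below.

To see the size of the effect, one can evaluate (\ref{trial}) in the harmonic
approximation with $s_0=0$. This is an estimate and not part of the proof,
since the vacuum coupling $g_0$ is not small. Let $y=g_0^2/g^2$, and let a
transverse $\rho$ mode of momentum $k$ have frequency $\omega_0$ in vacuum and
$\omega\geq k$ in the medium. In the vacuum state, its energy exceeds the
in-medium zero-point energy by
\be
\frac{\omega_0}{4y}+\frac{y\,\omega^2}{4\omega_0}-\frac\omega2
=\frac{(y\omega-\omega_0)^2}{4y\omega_0}.
\ee
Take a vacuum mass of $0.775$ GeV, $\Lambda=1.1$ GeV and $y\geq2$. For
$0.9<k<1.1$ GeV the excess is more than $0.039$ GeV per mode. The six
transverse components have $0.061$ GeV$^3$ modes per unit volume in this
shell. Their contribution alone exceeds $2.3\times10^{-3}$ GeV$^4$, and the
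other modes can only add to it. Lattice QCD gives $p<T^4<0.6\times10^{-3}$
GeV$^4$ for $T\leq155$ MeV at $\mu=0$ \cite{hotqcd}. On this estimate $g^2$
cannot fall even to half its vacuum value before the crossover.

\subsubsection*{Quark-number susceptibility}

The rise of the quark-number susceptibility near $T_c$ was taken in \cite{rho}
as evidence for the vector limit, using the RPA of Kunihiro \cite{kunihiro}. I
now show, at that same order, that this response also bounds $g$ from below.
The argument is in infinite volume and needs no dictionary. It assumes
$\kappa=0$, $f\neq0$ and $\mu=0$, with parameters that do not depend on the
small probe.

Apply an imaginary isospin chemical potential $i\nu(z)$ with $\nu\geq0$, and
let $r=g\rho^3_4$ be the Euclidean time component of the hidden field. The
static free energy is
\be
F=\int d^3x\left[\frac{(\nabla r)^2}{2g^2}+\frac{f^2}{2}(r-\nu)^2
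+\frac{\chi_0}{2}\,r^2\right],
\label{F}
\ee
where $\chi_0$ is the isospin susceptibility of free constituent quarks.
Rotating $\xi_{L,R}$ or $r$ in isospin space cannot lower it, because $|D\vec
r\,|\geq|\nabla|\vec r\,||$ and $|\vec r-\vec\nu\,|\geq||\vec r\,|-\nu|$.
Minimizing over $r$ gives
\be
\chi(k)=f^2-\frac{g^2f^4}{k^2+m_D^2},\qquad m_D^2=g^2(f^2+\chi_0).
\ee
At $k=0$ this is the RPA result $\chi_0/(1+\chi_0/f^2)$, which does not depend
on $g$. Lowering $g$ leaves the integrated strength of the vector repulsion
unchanged and only increases its range.

Let the probe now step from $0$ to a fixed small value $\nu$ across a plane.
The field $r$ must go from $0$ to $\Delta r=f^2\nu/(f^2+\chi_0)$. It differs
from its bulk values by $\pm\frac12\Delta r\,e^{-m_D|z|}$. The interface
tension is therefore
\be
\tau=\frac{m_D(\Delta r)^2}{4g^2}=\frac{f^4\nu^2}{4g\,(f^2+\chi_0)^{3/2}} .
\label{tau}
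\ee
Smoothing the step over a fixed width does not change this leading term as
$g\to0$.

In QCD the tension is bounded by a cutting argument, like that used for
thermodynamic limits \cite{ruelle}. Take the Wilson gauge action with color
coupling $\bar g$ and spacing $a$, and staggered $u$ and $d$ quarks of mass
$m>0$. The probe multiplies temporal links by phases, so the Dirac operator
$D$ stays anti-Hermitian and the determinants stay positive. The singular
values of $a(D+m)$ lie between $am$ and $4+am$. By interlacing, a change of
$D$ of rank $j$ that respects these bounds alters $\ln\det(D+m)$ by at most
$j\ln(1+4/am)$.

Remove all the terms of the action that cross a plane. For each crossing link,
this removes three plaquettes, each of action at most $12/\bar g^2$, and a
hopping term of rank at most six per flavor. The free energy per unit area
changes by at most
\be
\sigma=a^{-3}\left[36/\bar g^2+12\ln(1+4/am)\right].
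\ee
Consider a periodic box with the probe on in one half and off in the other.
Cutting both interfaces factorizes the partition function into two slabs. The
same slabs result from cutting the two uniform systems. Comparing the three
systems gives $\tau\leq2\sigma$ in any volume. Smoothing the step over $J$
lattice planes adds at most $J\sigma$, by the same rank bound. With
(\ref{tau}),
\be
g\;\geq\;\frac{f^4\nu^2}{4\,(f^2+\chi_0)^{3/2}\,(2+J)\,\sigma}.
\ee
Thus $g$ cannot vanish at any nonzero quark mass, and toward the chiral limit
it cannot fall faster than $1/\ln(1/am)$. If the quark mass changes $g$ by at
most a fixed power of $m$, uniformly in $T$, then one small fixed $m$ already
bounds $g$ away from zero in the chiral limit.

\subsubsection*{Consequences for hot and dense matter}

The VM follows from demanding that the vector and axial correlators built from
$\pi$ and $\rho$ alone agree at the scale $\Lambda$ \cite{HY,HS}. That demand
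forces $g\to0$. By the theorem, it cannot be met by an effective theory in the
sense of (A) or (B). Either HLS ceases to be valid before chiral restoration,
or other states, such as the $a_1$ or the scalar partner of the pion, must
take part in it. At $T>0$ there is a further consequence. The loop expansion
for static gauge fields proceeds in powers of $g^2T/m_\rho$ \cite{linde}. With
$g$ bounded below, a $\rho$ whose screening mass goes to zero cannot stay
weakly coupled.

The result has limits. The rigorous lower bounds on $g$ contain constants that
I have not computed, so they exclude the limit but not a moderate drop of the
$\rho$ mass. They are not uniform in $N_c$, and so leave Georgi's large-$N_c$
setting untouched. They do not forbid a coupling that runs to zero in the
infrared at $T=0$. Nor do they forbid using HLS with $g\to0$ merely as a
parametrization of two-point functions. What they rule out is the claim made
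for the vector limit and the VM, that hot or dense QCD is described at a fixed
cutoff by a gauge theory whose coupling vanishes.

\end{document}
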